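\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{subsection}
\numberwithin{proposition}{subsection}

\begin{document}
\title[Splitting Pseudopowers]{Splitting Pseudopowers at the Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Eisworth's conjecture on representations at a singular cardinal, show that a singular cardinal of uncountable cofinality has only finitely many pseudopowers, and derive identities between covering numbers.
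\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A representation of a regular cardinal at a singular cardinal $\mu$ can be improved by making its underlying set smaller, or by making its ideal more complete. Neither the size nor the completeness can be pushed past $\cf(\mu)$. We prove in {\sf ZFC} that one of the two can always be pushed all the way to $\cf(\mu)$ at no cost to the other. In the notation recalled below,
\begin{equation}
\label{main}
\PP_{\Gamma(\theta,\sigma)}(\mu)=\PP_{\Gamma((\cf\mu)^+,\sigma)}(\mu)\cup\PP_{\Gamma(\theta,\cf(\mu))}(\mu)
\end{equation}
for all regular $\sigma$ and $\theta$ with $\sigma\leq\cf(\mu)<\theta<\mu$.

This is the conjecture that closes Eisworth's paper~\cite{dichotomy} (Question~3 there). He proved it under an arithmetic hypothesis that holds when $\sigma=\aleph_0$ or $\cf(\mu)<\sigma^{+\omega}$. That hypothesis fails when $\sigma=\aleph_1$ and $\cf(\mu)=\aleph_{\omega+1}$. For such $\mu$, we now obtain equations like
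\begin{equation}
\label{sample}
\cov(\mu,\mu,\aleph_{\omega+5},\aleph_1)=\cov(\mu,\mu,\aleph_{\omega+2},\aleph_1)+\cov(\mu,\mu,\aleph_{\omega+5},\aleph_{\omega+1}).
\end{equation}

It follows from (\ref{main}) that a singular cardinal of uncountable cofinality has only finitely many pseudopowers, as asked in Question~2 of~\cite{dichotomy}. We also treat covering numbers with last parameter~$2$, which are not known to be pseudopowers. For these we prove the analogue of (\ref{main}) for all sufficiently large $\theta<\mu$, and for every $\theta$ outside one configuration that we have not been able to exclude.

\subsection{Basic pcf theory}
Our background reference is~\cite{AM}. A set $A$ of regular cardinals is {\em progressive} if $|A|<\min(A)$. For regular $\sigma$, we write $\pcf_\sigma(A)$ for the set of true cofinalities $\tcf(\prod A/J)$, where $J$ is a proper $\sigma$-complete ideal on $A$. Thus $\pcf_{\aleph_0}(A)=\pcf(A)$. As usual, $J_{<\lambda}[A]$ consists of those $X\subseteq A$ with $\pcf(X)\subseteq\lambda$. True cofinality is preserved under restriction to a positive set. We also use the following standard facts (see~\cite{AM} and Chapters~I and~VIII of~\cite{cardarith}).

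\begin{proposition}
\label{facts}
Let $A$ be progressive and let $\sigma$ be regular.
\begin{enumerate}
\item If $A$ is the union of fewer than $\sigma$ sets $A_i$, then $\pcf_\sigma(A)=\bigcup_i\pcf_\sigma(A_i)$.
\item If $C\subseteq\pcf_\sigma(A)$ and $|C|<\min(A)$, then $\pcf_\sigma(C)\subseteq\pcf_\sigma(A)$.
\item If $\max\pcf(A)\leq\lambda$ and $J\supseteq J_{<\lambda}[A]$ is a proper ideal, then $\tcf(\prod A/J)=\lambda$.
\item If $\tcf(\prod A/J)=\lambda$, then there is $B\subseteq A$ with $A\setminus B\in J$ and $\max\pcf(B)=\lambda$.
\end{enumerate}
\end{proposition}

\subsection{Covering numbers}
A family $\mathcal P$ {\em $\sigma$-covers} $[\lambda]^{<\theta}$ if each member of $[\lambda]^{<\theta}$ is included in a union of fewer than $\sigma$ members of $\mathcal P$. The least size of such a family $\mathcal P\subseteq[\lambda]^{<\xi}$ is denoted $\cov(\lambda,\xi,\theta,\sigma)$. The value $\sigma=2$ asks for covering by a single set, and it gives the same cardinal as $\sigma=\aleph_0$.

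\subsection{Pseudopowers}
Throughout, $\sigma<\theta$ are infinite regular cardinals.

\begin{definition}
Let $\mu>\theta$ be singular with $\sigma\leq\cf(\mu)<\theta$. A {\em $\Gamma(\theta,\sigma)$-representation of $\lambda$ at $\mu$} is a pair $(A,J)$ such that
\begin{itemize}
\item $A$ is a progressive set of regular cardinals, cofinal in $\mu$, with $|A|<\theta$,
\item $J$ is a proper $\sigma$-complete ideal on $A$ containing the bounded sets, and
\item $\lambda=\tcf(\prod A/J)$.
\end{itemize}
The set of cardinals having such a representation is $\PP_{\Gamma(\theta,\sigma)}(\mu)$, and its supremum is $\pp_{\Gamma(\theta,\sigma)}(\mu)$. At $\mu$, the symbol $\Gamma(\sigma)$ abbreviates $\Gamma((\cf\mu)^+,\sigma)$, and $\pp(\mu)$ means $\pp_{\Gamma(\aleph_0)}(\mu)$.
\end{definition}

The definition in~\cite{dichotomy} also requires $\lambda=\max\pcf(A)$. This makes no difference, by Proposition~\ref{facts}(4). The set $\PP_{\Gamma(\theta,\sigma)}(\mu)$ grows with $\theta$ and shrinks as $\sigma$ grows, so the smallest of these sets is $\PP_{\Gamma(\cf(\mu))}(\mu)$. We need three rules due to Shelah (Section~II.2 of~\cite{cardarith}; see also Section~1.4 of~\cite{dichotomy}).

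\begin{proposition}
Write $\Gamma$ for $\Gamma(\theta,\sigma)$, and let $\mu$ and $\eta$ range over singular cardinals above $\theta$ with cofinality in $[\sigma,\theta)$.
\begin{itemize}
\item {\sf No Holes.} $\PP_\Gamma(\mu)$ is a non-empty initial segment of the regular cardinals above $\mu$.
\item {\sf Inverse Monotonicity.} If $\eta<\mu\leq\pp_\Gamma(\eta)$, then $\PP_\Gamma(\mu)\subseteq\PP_\Gamma(\eta)$.
\item {\sf Continuity.} If $\lambda>\mu$ lies in $\PP_\Gamma(\eta)$ for unboundedly many $\eta<\mu$, then $\lambda\in\PP_\Gamma(\mu)$.
\end{itemize}
\end{proposition}

\subsection{The $\cov$ vs. $\pp$ Theorem}
Pseudopowers are tied to covering numbers by Theorem~II.5.4 of~\cite{cardarith}. Other proofs are given in~\cite{compactness} and~\cite{covering}.

\begin{theorem}[Shelah]
\label{covpp}
\leavevmode
\begin{enumerate}
\item If $\sigma\leq\cf(\mu)<\theta<\mu$, then $\pp_{\Gamma(\theta,\sigma)}(\mu)\leq\cov(\mu,\mu,\theta,\sigma)$, with equality when $\sigma>\aleph_0$.
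\item If $\aleph_0<\sigma<\theta\leq\xi\leq\lambda$, then
\[
\lambda+\cov(\lambda,\xi,\theta,\sigma)=\lambda+\sup\{\pp_{\Gamma(\theta,\sigma)}(\nu):\xi\leq\nu\leq\lambda,\ \sigma\leq\cf(\nu)<\theta\}.
\]
\end{enumerate}
\end{theorem}

Whether equality holds in (1) for $\sigma=\aleph_0$ is Shelah's {\em cov vs. pp problem}. We do not settle it.

\subsection{Overview revisited}
The main theorem of~\cite{dichotomy} (Theorem~5.2.1; we follow the numbering of the arXiv version) states that
\begin{equation}
\PP_{\Gamma(\theta,\sigma)}(\mu)=\PP_{\Gamma(\sigma)}(\mu)\cup\PP_{\Gamma(\theta,\tau)}(\mu)
\end{equation}
for each regular $\tau\in(\sigma,\cf(\mu)]$ that satisfies
\begin{equation}
\label{old}
\sigma\leq\rho<\tau\Longrightarrow\cov(\rho,\rho,\sigma,2)<\cf(\mu).
\end{equation}
The hypothesis is needed at one point. A representation is arranged in $\cf(\mu)$ rows, each of size less than $\sigma$, and one supposes that this array is covered by $\rho<\cf(\mu)$ small sets. Then (\ref{old}) and the pigeonhole principle produce many rows that are covered by a smaller subfamily.

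We keep Eisworth's rows, and his use of transitive generators, but we replace the counting. The small sets can be taken to be generators whose indices lie in the $\cf(\mu)$-complete pcf of the array. Each index can then be imitated by a single entry of the array. These entries occupy boundedly many rows, so fewer than $\sigma$ of the small sets account for all of them, and hence for all of the indices. This leads to a contradiction.

Two other sources are close to our topic. Shelah's guide~\cite{guide}, in its section on representations, lists the equation $\pp_{\Gamma(\sigma)}(\mu)=\pp_{\Gamma(\cf(\mu))}(\mu)$ in connection with the closure hypothesis of our Section~3. We have not traced that entry to a proof or verified its exact hypotheses, and \cite{dichotomy} obtains the equation only under an assumption like (\ref{old}). We do not use the entry, but we do not claim the statement of that equation as ours. The recent preprint~\cite{covering} extends Theorem~\ref{covpp} to normal ideals and to arbitrary $\sigma$-complete ideals with $\sigma$ uncountable. Its subject is the translation between covering and pcf for a given class of ideals, whereas we compare different classes.

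\subsection{Structure of the paper}
\begin{itemize}
\item Section~2 proves the pcf theorem on which everything else rests.
\item Section~3 applies it to eventually $\Gamma(\theta,\sigma)$-closed cardinals, where we even obtain normal ideals.
\item Section~4 describes every set $\PP_{\Gamma(\theta,\sigma)}(\mu)$ in terms of the sets $\PP_{\Gamma(\cf(\eta))}(\eta)$.
\item Section~5 deduces (\ref{main}) and the finiteness theorem.
\item Section~6 deals with covering numbers and ends with two questions.
\end{itemize}

\section{Raising the completeness of a representation}

\subsection{On generators}
We use Shelah's transitive generators (Claims~6.7A and~6.7B of~\cite{430}), in the form given to them in Theorem~2.1.3 of~\cite{dichotomy}.

\begin{theorem}[Shelah]
\label{blackbox}
Let $A$ be a set of regular cardinals and let $\kappa^*$ be regular with $|A|<\kappa^*<\min(A)$. Let $\Omega$ be a sufficiently large regular cardinal and let $x\in H(\Omega)$. There is $N\prec H(\Omega)$ of size $\kappa^*$, with $\kappa^*+1\subseteq N$ and $A,x\in N$, such that for $\Lambda=N\cap\pcf(A)$ there are sets $B_\nu\subseteq\Lambda$ $(\nu\in\Lambda)$ with the following properties.
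\begin{enumerate}
\item $B_\nu$ is a generator for $\nu$ in $\Lambda$. In particular, $\max\pcf(B_\nu)=\nu$.
\item If $\nu\in B_{\nu'}$, then $B_\nu\subseteq B_{\nu'}$.
\item Let $\tau<\kappa^*$ be regular, and let $\langle X_i:i<\zeta\rangle\in N$ be a sequence of subsets of $\Lambda$ with $\zeta<\kappa^*$. Then there is $\langle E_i:i<\zeta\rangle\in N$ such that
\[
E_i\subseteq\pcf_\tau(X_i),\qquad |E_i|<\tau,\qquad X_i\subseteq\bigcup_{\nu\in E_i}B_\nu .
\]
\end{enumerate}
\end{theorem}

Here $\Lambda$ is progressive. Members of $N$ of size at most $\kappa^*$ are subsets of $N$, so $A$ and the sets $E_i$ are subsets of $\Lambda$. We work with both the generators and their closures. For $\nu\in\Lambda$ and $E\subseteq\Lambda$, put
\begin{equation}
K_\nu=\Lambda\cap\pcf(B_\nu),\qquad B(E)=\bigcup_{\nu\in E}B_\nu,\qquad K(E)=\bigcup_{\nu\in E}K_\nu .
\end{equation}
Then $B(E)\subseteq K(E)$, and clause (2) says that
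\begin{equation}
\label{trans}
X\subseteq B(E)\Longrightarrow B(X)\subseteq B(E).
\end{equation}

\begin{lemma}
\label{closure}
Suppose $\tau$ is regular, $E\subseteq\Lambda$ has size less than $\tau$, and $X\subseteq K(E)$. Then
\begin{enumerate}
\item $\Lambda\cap\pcf_\tau(X)\subseteq K(E)$, and
\item if $E\subseteq\lambda$, then $\pcf_\tau(X)\subseteq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{facts}(1), any member of $\pcf_\tau(X)$ belongs to $\pcf(X\cap K_\nu)$ for some $\nu\in E$. By Proposition~\ref{facts}(2), it then belongs to $\pcf(B_\nu)$, whose largest element is $\nu$. Both claims follow.
\end{proof}

\subsection{Increasing unions}
Theorem~2.2.1 of~\cite{dichotomy} reduces the size of a representation while preserving its completeness. We show that along an increasing union, the same reduction raises the completeness as far as possible.

\begin{theorem}
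\label{chain}
Let $\sigma\leq\kappa$ be regular, and let $A$ be a set of regular cardinals with $(|A|+\kappa)^+<\min(A)$. Suppose $A$ is the union of a $\subseteq$-increasing sequence $\langle A_\alpha:\alpha<\kappa\rangle$, and
\begin{equation}
\lambda=\max\pcf(A)\in\pcf_\sigma(A).
\end{equation}
\begin{enumerate}
\item There is $C\subseteq\bigcup_{\alpha<\kappa}\pcf_\sigma(A_\alpha)$ with $|C|\leq\kappa$ and $\lambda\in\pcf_\kappa(C)$.
\item Suppose $\sigma<\kappa$, and $S\subseteq\kappa$ is stationary with $\cf(\delta)\geq\sigma$ and $A_\delta\neq\emptyset$ for all $\delta\in S$. Then there are cardinals $\lambda_\delta\in\pcf_\sigma(A_\delta)$ and a proper normal ideal $J$ on $S$ such that $\lambda=\tcf(\prod_{\delta\in S}\lambda_\delta/J)$.
\end{enumerate}
\end{theorem}

A normal ideal on $S$ is one that contains the non-stationary subsets of $S$ and is closed under diagonal unions. Such an ideal is $\kappa$-complete.

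\begin{proof}
Apply Theorem~\ref{blackbox} with $\kappa^*=(|A|+\kappa)^+$, putting $\langle A_\alpha:\alpha<\kappa\rangle$, and $S$ if it is given, into $N$. Clause (3) gives $\langle C_\alpha:\alpha<\kappa\rangle\in N$ such that
\begin{equation}
C_\alpha\subseteq\pcf_\sigma(A_\alpha),\qquad |C_\alpha|<\sigma,\qquad A_\alpha\subseteq B(C_\alpha).
\end{equation}
Let $C=\bigcup_{\alpha<\kappa}C_\alpha$. Then $C\in N$, $C\subseteq\Lambda$, $|C|\leq\kappa$, and $A\subseteq B(C)$. Proposition~\ref{facts}(2) gives $\max\pcf(C)\leq\lambda$.

Both parts of the proof use the following observation.
\begin{itemize}
\item[$(*)$] If $\beta<\kappa$ and $C_\beta\subseteq B(E)$, then there is $u\subseteq E$ with $|u|<\sigma$ such that $C_\alpha\subseteq K(u)$ for every $\alpha\leq\beta$.
\end{itemize}
Indeed, since $|C_\beta|<\sigma$, we can choose $u\subseteq E$ of size less than $\sigma$ with $C_\beta\subseteq B(u)$. Then $A_\beta\subseteq B(u)$ by (\ref{trans}). For $\alpha\leq\beta$ we have $C_\alpha\subseteq\Lambda\cap\pcf_\sigma(A_\beta)$, and this set is included in $K(u)$ by Lemma~\ref{closure}(1).

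\smallskip
{\em Proof of} (1). Suppose $\lambda\notin\pcf_\kappa(C)$. Applying clause (3) of Theorem~\ref{blackbox} to $C$ with $\tau=\kappa$, we get $D\in N$ such that
\begin{equation}
D\subseteq\pcf_\kappa(C)\subseteq\lambda,\qquad |D|<\kappa,\qquad C\subseteq B(D).
\end{equation}
For $d\in D$, let $D_d=\{\nu\in D:d\notin K_\nu\}$. The cardinal $d$ belongs to $\Lambda\cap\pcf_\kappa(C)$ but not to $K(D_d)$. So Lemma~\ref{closure}(1), with $\tau=\kappa$, shows that $C\nsubseteq K(D_d)$. Choose $y_d\in C\setminus K(D_d)$. This choice ensures that
\begin{equation}
\label{imitate}
(\forall\nu\in D)\,[\,y_d\in K_\nu\Longrightarrow d\in K_\nu\,].
\end{equation}

Since $|D|<\kappa$, there is $\beta<\kappa$ such that every $y_d$ lies in $\bigcup_{\alpha\leq\beta}C_\alpha$. By $(*)$, there is $u\subseteq D$ of size less than $\sigma$ such that every $y_d$ lies in $K(u)$. Now (\ref{imitate}) gives $D\subseteq K(u)$, and so $\pcf_\sigma(D)\subseteq\lambda$ by Lemma~\ref{closure}(2).

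Apply clause (3) of Theorem~\ref{blackbox} once more, to $D$ with $\tau=\sigma$. We obtain $E\subseteq\Lambda\cap\lambda$ with $|E|<\sigma$ and $D\subseteq B(E)$. Two uses of (\ref{trans}) give
\begin{equation}
A\subseteq B(C)\subseteq B(D)\subseteq B(E).
\end{equation}
By Lemma~\ref{closure}(2), $\lambda\notin\pcf_\sigma(A)$. This contradiction proves (1).

\smallskip
{\em Proof of} (2). For $\delta\in S$ the set $C_\delta$ is non-empty. Fix in $N$ a sequence of enumerations $C_\delta=\{\lambda_{\delta,j}:j<\sigma\}$, with repetitions. For $j<\sigma$, let $J_j$ consist of those $Z\subseteq S$ for which there are a club $W\subseteq\kappa$ and sets $X_i\in J_{<\lambda}[C]$ $(i<\kappa)$ satisfying
\begin{equation}
\delta\in Z\cap W\Longrightarrow\lambda_{\delta,j}\in\bigcup_{i<\delta}X_i .
\end{equation}
This is the normal ideal, possibly improper, generated by the sets $\{\delta\in S:\lambda_{\delta,j}\in X\}$ for $X\in J_{<\lambda}[C]$.

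Suppose some $J_j$ is proper. Its image $I$ under the map $\delta\mapsto\lambda_{\delta,j}$ is a proper ideal on $C$ extending $J_{<\lambda}[C]$, so $\tcf(\prod C/I)=\lambda$ by Proposition~\ref{facts}(3). Since $\kappa<\min(C)$, every member of $\prod_{\delta\in S}\lambda_{\delta,j}$ is bounded by a function $\delta\mapsto g(\lambda_{\delta,j})$ with $g\in\prod C$. Hence $\tcf(\prod_{\delta\in S}\lambda_{\delta,j}/J_j)=\lambda$, as required.

Suppose instead that $S\in J_j$ for every $j<\sigma$. By elementarity, $N$ contains a system of witnesses $\langle W_j:j<\sigma\rangle$ and $\langle X^j_i:j<\sigma,\ i<\kappa\rangle$. Clause (3) of Theorem~\ref{blackbox}, with $\tau=\aleph_0$, gives finite sets $E^j_i\subseteq\Lambda\cap\lambda$ with $X^j_i\subseteq B(E^j_i)$. For $\gamma<\kappa$, let
\begin{equation}
E_\gamma=\bigcup\{E^j_i:j<\sigma,\ i<\gamma\}.
\end{equation}
This set has size less than $\kappa$, because $\sigma<\kappa$.

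If $\delta\in S\cap\bigcap_{j<\sigma}W_j$, then $C_\delta\subseteq B(E_\delta)$. As $|C_\delta|<\sigma\leq\cf(\delta)$, we have $C_\delta\subseteq B(E_\gamma)$ for some $\gamma<\delta$. By Fodor's lemma, a single $\gamma$ works for unboundedly many $\delta$. Then $(*)$ gives $C\subseteq K(E_\gamma)$, and Lemma~\ref{closure}(2) gives $\lambda\notin\pcf_\kappa(C)$. This contradicts the proof of~(1).
\end{proof}

\section{Eventually $\Gamma(\theta,\sigma)$-closed cardinals}

\subsection{Motivation}
The following weak form of being a strong limit is taken from Section~3 of~\cite{dichotomy}.

\begin{definition}
Let $\sigma\leq\cf(\mu)<\theta<\mu$. The cardinal $\mu$ is {\em eventually $\Gamma(\theta,\sigma)$-closed} if there is $\xi\in[\theta,\mu)$ such that $\pp_{\Gamma(\theta,\sigma)}(\nu)<\mu$ for every singular $\nu\in(\xi,\mu)$ with $\sigma\leq\cf(\nu)<\theta$.
\end{definition}

When $\sigma=\aleph_0<\cf(\mu)$, Shelah showed that every member of $\PP_{\Gamma(\theta,\sigma)}(\mu)$ is then represented by the bounded ideal on a set of order type $\cf(\mu)$ (VIII.1.6 of~\cite{cardarith}). For general $\sigma$, Eisworth reduced the size to $\cf(\mu)$, and he raised the completeness under an assumption like (\ref{old}) (Theorems~3.2.1 and~3.3.1 of~\cite{dichotomy}).

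We need one standard consequence of the definition, which is part of Lemma~3.1.3 of~\cite{dichotomy}.

\begin{lemma}
\label{bounded}
Let $\xi$ witness that $\mu$ is eventually $\Gamma(\theta,\sigma)$-closed. If $X$ is a set of fewer than $\theta$ regular cardinals in $(\xi,\mu)$ that is bounded in $\mu$, then $\pcf_\sigma(X)\subseteq\mu$.
\end{lemma}

\begin{proof}
Let $\lambda=\tcf(\prod X/I)$ with $I$ a $\sigma$-complete ideal, and let $\nu<\mu$ be least with $X\cap\nu\notin I$. If $\nu$ is a successor ordinal, then some singleton is $I$-positive, so $\lambda\in X$. Otherwise $\nu$ is a singular cardinal in $(\xi,\mu)$ with $\sigma\leq\cf(\nu)<\theta$, and restricting to $X\cap\nu$ shows that $\lambda\in\PP_{\Gamma(\theta,\sigma)}(\nu)\subseteq\mu$.
\end{proof}

\subsection{The representation theorem}
At an eventually closed cardinal, size and completeness can be optimized together.

\begin{theorem}
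\label{closed}
Suppose $\mu$ is eventually $\Gamma(\theta,\sigma)$-closed, and let $\kappa=\cf(\mu)$. Then
\begin{equation}
\label{closedeq}
\PP_{\Gamma(\theta,\sigma)}(\mu)=\PP_{\Gamma(\kappa)}(\mu).
\end{equation}
Suppose further that $\sigma<\kappa$, that $\langle\mu_\alpha:\alpha<\kappa\rangle$ is an increasing continuous sequence of cardinals with limit $\mu$, and that $S\subseteq\{\delta<\kappa:\cf(\delta)\geq\sigma\}$ is stationary. Then every member of $\PP_{\Gamma(\theta,\sigma)}(\mu)$ has the form $\tcf(\prod_{\delta\in S}\lambda_\delta/J)$, where $J$ is a normal ideal on $S$ and each $\lambda_\delta$ is a regular cardinal in $(\mu_\delta,\mu)$.
\end{theorem}

\begin{proof}
Let $\xi$ witness that $\mu$ is eventually closed, and let $\lambda\in\PP_{\Gamma(\theta,\sigma)}(\mu)$. By discarding an initial segment and using Proposition~\ref{facts}(4), we find $A\subseteq(\xi,\mu)$ with $|A|<\theta$ and $\lambda=\max\pcf(A)\in\pcf_\sigma(A)$. Note that $(|A|+\kappa)^+\leq\theta<\min(A)$. Let $A_\alpha=A\cap\mu_\alpha$, where $\langle\mu_\alpha:\alpha<\kappa\rangle$ is increasing, continuous, and cofinal in $\mu$. By Lemma~\ref{bounded}, $\pcf_\sigma(A_\alpha)\subseteq(\xi,\mu)$ for every $\alpha$.

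Theorem~\ref{chain}(1) gives $C\subseteq(\xi,\mu)$ of size at most $\kappa$ and a $\kappa$-complete ideal $I$ on $C$ with $\lambda=\tcf(\prod C/I)$. Since $\lambda>\mu$, Lemma~\ref{bounded} shows that no set bounded in $\mu$ is $I$-positive. Thus $(C,I)$ is a $\Gamma(\kappa)$-representation of $\lambda$ at $\mu$. The other inclusion in (\ref{closedeq}) is trivial.

For the second assertion, apply Theorem~\ref{chain}(2) to a tail of $S$ on which $A_\delta\neq\emptyset$ and $\mu_\delta>\kappa$. We obtain a normal ideal $J$ and cardinals $\lambda_\delta\in(\xi,\mu)$. On this tail $\mu_\delta$ is singular, so $\lambda_\delta\neq\mu_\delta$. If $\{\delta:\lambda_\delta<\mu_\delta\}$ were $J$-positive, normality would give a $J$-positive set on which the $\lambda_\delta$ are bounded in $\mu$, contrary to Lemma~\ref{bounded}. To finish, add the discarded initial segment of $S$ to the ideal, and put $\lambda_\delta=\mu_\delta^+$ on the resulting null set of exceptions.
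\end{proof}

\section{The dichotomy revisited}

\subsection{The first large pseudopower}
The next lemma combines Theorem~\ref{closed} with the minimality argument behind the Pseudopower Dichotomy (Lemma~4.1.1 of~\cite{dichotomy}, which goes back to VIII.1.9 of~\cite{cardarith}). The cardinal $\mu$ need not be singular here.

\begin{lemma}
\label{first}
Let $\theta\leq\xi<\mu$, write $\Gamma$ for $\Gamma(\theta,\sigma)$, and let $\mathcal Y$ be the set of singular $\nu\in(\xi,\mu]$ with $\sigma\leq\cf(\nu)<\theta$. Suppose $\pp_\Gamma(\eta)\geq\mu$ for some $\eta\in\mathcal Y$, and let $\eta$ be the least such cardinal. Then for $\nu\in\mathcal Y$:
\begin{enumerate}
\item if $\nu<\eta$, then $\pp_\Gamma(\nu)<\eta$;
\item if $\nu\geq\eta$, then $\PP_\Gamma(\nu)\subseteq\PP_{\Gamma(\cf(\eta))}(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu<\eta\leq\pp_\Gamma(\nu)$, then Inverse Monotonicity gives $\pp_\Gamma(\nu)\geq\pp_\Gamma(\eta)\geq\mu$, against the choice of $\eta$. This proves (1), and shows that $\eta$ is eventually $\Gamma$-closed. Theorem~\ref{closed} now gives $\PP_\Gamma(\eta)=\PP_{\Gamma(\cf(\eta))}(\eta)$. If $\eta<\nu\leq\mu$, then $\nu\leq\pp_\Gamma(\eta)$, so (2) follows from Inverse Monotonicity.
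\end{proof}

\subsection{One cofinality at a time}
We can now express every pseudopower through the single function $\eta\mapsto\PP_{\Gamma(\cf(\eta))}(\eta)$. The only role of $\sigma$ and $\theta$ is to say which cofinalities are counted.

\begin{theorem}
\label{description}
Suppose $\sigma\leq\cf(\mu)<\theta<\mu$. For a regular cardinal $\lambda>\mu$, the following are equivalent:
\begin{enumerate}
\item $\lambda\in\PP_{\Gamma(\theta,\sigma)}(\mu)$.
\item For every $\xi<\mu$ there is a singular $\eta\in(\xi,\mu]$ such that
\[
\sigma\leq\cf(\eta)<\theta\quad\text{and}\quad\lambda\in\PP_{\Gamma(\cf(\eta))}(\eta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\xi\in[\theta,\mu)$. Lemma~\ref{first} applies because $\mu$ itself belongs to $\mathcal Y$, and its clause (2) with $\nu=\mu$ provides $\eta$.

Assume (2). Each $\eta>\theta$ as in (2) satisfies $\lambda\in\PP_{\Gamma(\theta,\sigma)}(\eta)$. Either $\mu$ is one of these cardinals, or they are unbounded in $\mu$ and Continuity applies.
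\end{proof}

\section{Applications}

\subsection{Computing $\PP_{\Gamma(\theta,\sigma)}(\mu)$}
The conjecture of~\cite{dichotomy} now follows by sorting the cardinals $\eta$ according to their cofinality.

\begin{theorem}
\label{conjecture}
Let $\mu$ be singular, and let $\sigma$ and $\theta$ be regular with $\sigma\leq\cf(\mu)<\theta<\mu$. Then
\begin{equation}
\label{conjeq}
\PP_{\Gamma(\theta,\sigma)}(\mu)=\PP_{\Gamma(\sigma)}(\mu)\cup\PP_{\Gamma(\theta,\cf(\mu))}(\mu),
\end{equation}
and hence
\begin{equation}
\pp_{\Gamma(\theta,\sigma)}(\mu)=\pp_{\Gamma(\sigma)}(\mu)+\pp_{\Gamma(\theta,\cf(\mu))}(\mu).
\end{equation}
\end{theorem}

By No Holes, the left side of (\ref{conjeq}) is equal to one of the two sets on the right.

\begin{proof}
The inclusion from right to left is trivial. Let $\kappa=\cf(\mu)$ and $\lambda\in\PP_{\Gamma(\theta,\sigma)}(\mu)$. For each $\xi<\mu$, choose $\eta_\xi$ as in Theorem~\ref{description}(2).

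If $\cf(\eta_\xi)\leq\kappa$ for unboundedly many $\xi$, then condition (2) of that theorem holds with $(\kappa^+,\sigma)$ in place of $(\theta,\sigma)$, so $\lambda\in\PP_{\Gamma(\sigma)}(\mu)$. Otherwise it holds with $(\theta,\kappa)$ in place of $(\theta,\sigma)$, so $\lambda\in\PP_{\Gamma(\theta,\kappa)}(\mu)$.
\end{proof}

Neither term of (\ref{conjeq}) can be dropped, granted large cardinals. Section~6 of~\cite{dichotomy} finds, in a model of Gitik~\cite{gitik}, a singular $\mu$ with $\pp(\mu)<\pp_{\Gamma(\theta,\cf(\mu))}(\mu)$ for a suitable $\theta$. It also finds a singular $\mu$ of cofinality $\delta^+$ with $\pp_{\Gamma(\delta^+)}(\mu)<\pp_{\Gamma(\delta)}(\mu)$. The same examples show that Theorem~\ref{closed} needs its closure hypothesis.

\subsection{Finitely many pseudopowers}
Gitik and Shelah~\cite{412} proved a finiteness theorem in which $\theta$ varies and $\sigma$ is fixed. Question~2 of~\cite{dichotomy} asks whether both may vary, and it is noted there that (\ref{conjeq}) would give a positive answer.

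\begin{theorem}
\label{finite}
If $\mu$ is singular of uncountable cofinality $\kappa$, then the family
\begin{equation}
\{\PP_{\Gamma(\theta,\sigma)}(\mu):\sigma\text{ and }\theta\text{ are regular and }\sigma\leq\kappa<\theta<\mu\}
\end{equation}
is finite.
\end{theorem}

For countable cofinality, $\sigma$ can only be $\aleph_0$. That is the one-parameter situation of Theorem~5.3.1 of~\cite{dichotomy}, which we do not revisit.

\begin{proof}
By Theorem~\ref{conjecture}, it suffices to treat the two terms of (\ref{conjeq}) separately. By No Holes, the sets $\PP_{\Gamma(\sigma)}(\mu)$ are well-ordered by inclusion. They shrink as $\sigma$ grows, so there are finitely many of them.

For the second term, we adapt the argument of Gitik and Shelah. If there are infinitely many values, we can find regular cardinals $\theta_0<\theta_1<\cdots$ in $(\kappa,\mu)$ and cardinals
\begin{equation}
\lambda_n\in\PP_{\Gamma(\theta_{n+1},\kappa)}(\mu)\setminus\PP_{\Gamma(\theta_n,\kappa)}(\mu).
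\end{equation}
As $\kappa$ is uncountable, Theorem~\ref{description} provides a single $\xi<\mu$, above every $\theta_n$, such that for all $n$ and all singular $\eta\in(\xi,\mu]$,
\begin{equation}
\label{avoid}
\kappa\leq\cf(\eta)<\theta_n\Longrightarrow\lambda_n\notin\PP_{\Gamma(\cf(\eta))}(\eta).
\end{equation}
Let $\eta_n$ be the cardinal that Lemma~\ref{first} associates with $\Gamma(\theta_n,\kappa)$, $\xi$, and $\mu$. The $\eta_n$ do not increase, so $\eta_n=\eta_{n+1}$ for some $n$. Call this cardinal $\eta$. Then $\kappa\leq\cf(\eta)<\theta_n$, while Lemma~\ref{first}(2) for $\Gamma(\theta_{n+1},\kappa)$ gives $\lambda_n\in\PP_{\Gamma(\cf(\eta))}(\eta)$. This contradicts (\ref{avoid}).
\end{proof}

\section{On covering numbers}

\subsection{Uncountable $\sigma$}
The first part of the next theorem contains (\ref{sample}). The second shows that when the second parameter is regular, a covering number is determined by sets of a single regular size.

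\begin{theorem}
\label{covthm}
Let $\sigma<\theta$ be uncountable regular cardinals.
\begin{enumerate}
\item If $\sigma\leq\cf(\mu)<\theta<\mu$, then
\[
\cov(\mu,\mu,\theta,\sigma)=\cov(\mu,\mu,(\cf\mu)^+,\sigma)+\cov(\mu,\mu,\theta,\cf(\mu)).
\]
\item If $\theta\leq\xi\leq\lambda$ and $\xi$ is regular, then there is a regular $\tau\in[\sigma,\theta)$ with
\[
\cov(\lambda,\xi,\theta,\sigma)=\cov(\lambda,\xi,\tau^+,\tau).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{conjecture}, translated by Theorem~\ref{covpp}(1).

For (2), every regular $\tau\in[\sigma,\theta)$ satisfies
\begin{equation}
\lambda\leq\cov(\lambda,\xi,\tau^+,\tau)\leq\cov(\lambda,\xi,\theta,\sigma),
\end{equation}
so we may assume that the last cardinal exceeds $\lambda$. By Theorem~\ref{covpp}(2), Lemma~\ref{first} applies with $\mu=\lambda^+$. Let $\eta\leq\lambda$ be the cardinal it provides, and put $\tau=\cf(\eta)$. The two clauses of the lemma, together with Theorem~\ref{covpp}(2), give
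\begin{equation}
\cov(\lambda,\xi,\theta,\sigma)=\pp_{\Gamma(\tau)}(\eta)\leq\cov(\lambda,\xi,\tau^+,\tau).\qedhere
\end{equation}
\end{proof}

\subsection{Covering by a single set}
The translation just used is not available for $\sigma=\aleph_0$. Question~1 of~\cite{dichotomy} was raised with this case in mind. We obtain most of the expected identity without any assumption about the cov vs. pp problem.

\begin{theorem}
\label{two}
Suppose $\aleph_0<\kappa=\cf(\mu)<\theta<\mu$ with $\theta$ regular. Then
\begin{equation}
\label{twoeq}
\cov(\mu,\mu,\theta,2)=\cov(\mu,\mu,\kappa^+,2)+\cov(\mu,\mu,\theta,\kappa),
\end{equation}
except possibly when there is a regular $\theta'\in(\theta,\mu)$ with
\begin{equation}
\label{window}
\pp(\mu)<\cov(\mu,\mu,\theta,\kappa)<\cov(\mu,\mu,\kappa^+,2)<\cov(\mu,\mu,\theta',\kappa).
\end{equation}
In particular, (\ref{twoeq}) holds for all sufficiently large regular $\theta<\mu$.
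\end{theorem}

The idea is to code a countable subset of a larger cardinal by a subset of $\mu$, so that a small cover of the code yields a small cover of the original set. One source of codes is the following lemma. Its argument is Shelah's, from Chapter~II of~\cite{cardarith}; we include it to have the exact form we need.

\begin{lemma}
\label{free}
Let $(A,J)$ be a representation of $\lambda$ at $\mu$, and let $\nu<\lambda$ be an ordinal. There are $f_\alpha\in\prod A$ $(\alpha<\nu)$ such that for every $Y\in[\mu]^{<\mu}$, the set
\begin{equation}
S(Y)=\{\alpha<\nu:f_\alpha^{-1}[Y]\notin J\}
\end{equation}
has size less than $\mu$.
\end{lemma}

\begin{proof}
For each limit $\delta\leq\nu$ with $\cf(\delta)<\mu$, fix a cofinal set $e_\delta\subseteq\delta$ of order type $\cf(\delta)$. Given $\langle f_\beta:\beta<\alpha\rangle$, define $g_{\delta,\alpha}\in\prod A$ by
\begin{equation}
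g_{\delta,\alpha}(a)=\sup\{f_\beta(a):\beta\in e_\delta\cap\alpha\}
\end{equation}
if $a>\cf(\delta)$, and $g_{\delta,\alpha}(a)=0$ otherwise. Since $\nu<\lambda$, we can choose $f_\alpha$ to be $<_J$-above all the $g_{\delta,\alpha}$ and all the earlier $f_\beta$.

Let $\rho=(|Y|+|A|)^+<\mu$, and suppose $|S(Y)|\geq\rho$. Let $\delta$ be the supremum of the first $\rho$ elements of $S(Y)$. Choose $\alpha_\epsilon\in S(Y)$ and $\beta_\epsilon\in e_\delta$ for $\epsilon<\rho$, so that $\alpha_\epsilon<\beta_\epsilon<\alpha_{\epsilon'}$ whenever $\epsilon<\epsilon'$. For each $\epsilon$ there is $a\in A$ above $\rho$ with
\begin{equation}
f_{\alpha_\epsilon}(a)\in Y\quad\text{and}\quad g_{\delta,\alpha_\epsilon}(a)<f_{\alpha_\epsilon}(a)<f_{\beta_\epsilon}(a).
\end{equation}
The same $a$ works for $\rho$ many $\epsilon$. If $\epsilon<\epsilon'$ are two of these, then
\begin{equation}
f_{\alpha_\epsilon}(a)<f_{\beta_\epsilon}(a)\leq g_{\delta,\alpha_{\epsilon'}}(a)<f_{\alpha_{\epsilon'}}(a).
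\end{equation}
Hence $|Y|\geq\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
For regular $\vartheta\in(\kappa,\mu)$, write
\begin{gather*}
c(\vartheta)=\cov(\mu,\mu,\vartheta,2),\qquad p(\vartheta)=\pp_{\Gamma(\vartheta,\aleph_0)}(\mu),\\
q(\vartheta)=\cov(\mu,\mu,\vartheta,\aleph_1)=\pp_{\Gamma(\vartheta,\aleph_1)}(\mu),
\end{gather*}
and put $\chi=c(\kappa^+)$. Theorems~\ref{covpp}, \ref{conjecture}, and~\ref{covthm} give $q(\kappa^+)\leq\pp(\mu)\leq\chi$, as well as
\begin{equation}
\label{relations}
q(\vartheta)=q(\kappa^+)+\cov(\mu,\mu,\vartheta,\kappa)\quad\text{and}\quad p(\vartheta)=\pp(\mu)+q(\vartheta).
\end{equation}
So the right side of (\ref{twoeq}) is $\chi+q(\theta)$, which is clearly at most $c(\theta)$. We must prove the reverse inequality. We begin with four observations.

\smallskip
(a) {\em The cardinal $p(\vartheta)$ has uncountable cofinality.} Otherwise Inverse Monotonicity, applied to $\mu<p(\vartheta)$, would put $p(\vartheta)^+$ into $\PP_{\Gamma(\vartheta,\aleph_0)}(\mu)$.

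\smallskip
(b) {\em We have $\cov(q(\vartheta),\mu,\vartheta,\aleph_1)\leq q(\vartheta)$.} This follows from Theorem~\ref{covpp}(2) and Inverse Monotonicity.

\smallskip
(c) {\em If $\nu\geq q(\vartheta)$, then $c(\vartheta)\leq\cov(\nu,\mu,\aleph_1,2)$.} Let $\{Y_z:z<\nu\}\subseteq[\mu]^{<\mu}$ be a family that $\aleph_1$-covers $[\mu]^{<\vartheta}$, and let $\langle\mu_\beta:\beta<\kappa\rangle$ be cofinal in $\mu$. Consider the sets
\[
\bigcup\{Y_z:z\in R\text{ and }|Y_z|\leq\mu_\beta\},
\]
where $\beta<\kappa$ and $R$ ranges over a family witnessing $\cov(\nu,\mu,\aleph_1,2)$. They have size less than $\mu$. Since $\kappa$ is uncountable, each member of $[\mu]^{<\vartheta}$ is included in one of them.

\smallskip
(d) {\em There are a regular $\rho\in(\kappa,\mu)$ and a family $\mathcal P\subseteq[\mu]^{<\rho}$ of size $\chi$ such that each member of $[\mu]^{\leq\kappa}$ is included in a member of $\mathcal P$.} Take any family witnessing $\chi$. If for each $\beta<\kappa$ some $X_\beta\in[\mu]^{\leq\kappa}$ escaped all of its members of size at most $\mu_\beta$, then $\bigcup_{\beta<\kappa}X_\beta$ would escape the whole family.

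\smallskip
Fix $\rho$ and $\mathcal P$ as in (d), and fix a regular $\theta'<\mu$ above both $\theta$ and $\rho$.

\smallskip
{\em Case 1: $\chi\leq q(\theta)$.} Put $q=q(\theta)$. By (\ref{relations}) we have $q=p(\theta)$, so by (a) every countable subset of $q$ is bounded in $q$. To prove $c(\theta)\leq q$, it therefore suffices by (c) to fix $\nu<q$ and cover the countable subsets of $\nu$ using $q$ sets of size less than $\mu$.

Take a $\Gamma(\theta,\aleph_1)$-representation $(A,J)$ at $\mu$ of a cardinal above $\nu$, and take functions $f_\alpha$ $(\alpha<\nu)$ as in Lemma~\ref{free}. Since $|\mathcal P|\leq q$, observation (b) gives a family $\mathcal R\subseteq[\mathcal P]^{<\mu}$ of size at most $q$ that $\aleph_1$-covers $[\mathcal P]^{<\theta}$. For $R\in\mathcal R$, the set $\bigcup R$ has size less than $\mu$, and hence so does $S(\bigcup R)$.

Let $X\subseteq\nu$ be countable. For each $a\in A$, choose $Y_a\in\mathcal P$ including $\{f_\alpha(a):\alpha\in X\}$. Countably many members of $\mathcal R$ cover $\{Y_a:a\in A\}$. As $J$ is $\aleph_1$-complete, one of them, say $R$, satisfies $\{a\in A:Y_a\in R\}\notin J$. Then $X\subseteq S(\bigcup R)$, as required.

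\smallskip
{\em Case 2: $q(\theta)\leq\pp(\mu)$.} Given $\nu<\pp(\mu)$, apply Lemma~\ref{free} to a representation of size $\kappa$ of a cardinal above $\nu$. If $X\subseteq\nu$ is countable, then $\bigcup_{\alpha\in X}\ran(f_\alpha)$ is included in some $Y\in\mathcal P$, and so $X\subseteq S(Y)$. By (a), the cardinal $\pp(\mu)=p(\kappa^+)$ has uncountable cofinality, and it is at most $\chi$. Hence $\cov(\pp(\mu),\mu,\aleph_1,2)\leq\chi$, and (c) gives $c(\theta)\leq\chi$.

\smallskip
{\em Case 3: $q(\theta')\leq\chi$.} Put $q=q(\theta')$. If $q=\chi$, then Case~1 applied to $\theta'$ gives $c(\theta)\leq c(\theta')\leq\chi$. So assume $q<\chi$. By (b), there is a family $\mathcal R\subseteq[q]^{<\mu}$ of size at most $q$ that $\aleph_1$-covers $[q]^{<\theta'}$. We imitate Lemma~\ref{free}, with $\mathcal R$ in place of the sets $e_\delta$. By recursion on $\alpha<q$, choose $x_\alpha\in[\mu]^{\leq\kappa}$ such that
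\begin{equation}
x_\alpha\nsubseteq U_{R,\alpha}:=\bigcup\{x_\gamma:\gamma\in R\cap\alpha\}\qquad\text{for all }R\in\mathcal R .
\end{equation}
This is possible because the $U_{R,\alpha}$ form a family of fewer than $\chi$ members of $[\mu]^{<\mu}$.

For $Y\in\mathcal P$, let $T(Y)=\{\alpha<q:x_\alpha\subseteq Y\}$. We claim that $|T(Y)|<\rho$. If not, cover a subset of $T(Y)$ of size $\rho$ by countably many members of $\mathcal R$. One of them, say $R$, meets $T(Y)$ in at least $\rho$ points. Picking an element of $x_\alpha\setminus U_{R,\alpha}$ for each $\alpha\in R\cap T(Y)$ gives $\rho$ distinct elements of $Y$. This is impossible, and the claim follows.

If $X\subseteq q$ is countable, then $\bigcup_{\alpha\in X}x_\alpha$ is included in some $Y\in\mathcal P$, and so $X\subseteq T(Y)$. Thus $\cov(q,\mu,\aleph_1,2)\leq\chi$, and (c) gives $c(\theta)\leq\chi$.

\smallskip
If none of the three cases applies, then $\pp(\mu)<q(\theta)<\chi<q(\theta')$. By (\ref{relations}) and the inequality $q(\kappa^+)\leq\pp(\mu)$, this is (\ref{window}). Finally, Theorems~\ref{finite} and~\ref{covpp} show that $\cov(\mu,\mu,\theta,\kappa)$ is constant for all sufficiently large $\theta<\mu$, and (\ref{window}) cannot hold for such $\theta$.
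\end{proof}

Two consequences for singular $\mu$ of uncountable cofinality $\kappa$ are worth recording. First, $\cov(\mu,\mu,\theta,2)$ is constant for all sufficiently large regular $\theta<\mu$. Second, if $\cov(\mu,\mu,\kappa^+,2)=\pp(\mu)$, then $\cov(\mu,\mu,\theta,2)=\pp_{\Gamma(\theta,\aleph_0)}(\mu)$ for every regular $\theta\in(\kappa,\mu)$.

\subsection{Questions}
The configuration (\ref{window}) requires a negative answer to the cov vs. pp problem, together with at least three distinct pseudopowers at $\mu$. We have been unable to rule it out, or to prove (\ref{twoeq}) in its presence.

\begin{question}
Does (\ref{twoeq}) hold for every regular $\theta$ in the interval $(\cf(\mu),\mu)$?
\end{question}

Theorem~\ref{closed} produces normal ideals, while Shelah's theorem for $\sigma=\aleph_0$ produces the bounded ideal.

\begin{question}
Suppose $\aleph_0<\sigma<\cf(\mu)$ and $\mu$ is eventually $\Gamma(\theta,\sigma)$-closed. Is every member of $\PP_{\Gamma(\theta,\sigma)}(\mu)$ represented by the bounded ideal on a set of order type $\cf(\mu)$?
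\end{question}

\end{document}
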